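# Superatomic Boolean algebras: few atoms, bounded height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, relative to an inaccessible cardinal, that consistently every superatomic Boolean algebra with $\aleph_2$ atoms has height $<\omega_3$. The same can be forced at any regular $\mu\ge\aleph_2$, and, from $\omega$ inaccessibles, at all $\aleph_n$ with $n\ge2$ at once. The large cardinals are necessary. In ZFC the statement fails for $\aleph_1$, for cardinals of cofinality $\aleph_0$ and for strong limits.

## Annotated Content

**§1 Algebras with few atoms are short**

[We bound the height by a Galvin–Hajnal rank. From a principle $\mathrm{Gen}(\mu,\sigma)$ and a bound on these ranks we deduce that $\mu$ atoms give height $<\mu^+$.]

**§2 Forcing the assumptions**

[We get the assumptions of §1 in a Mitchell-type model. The main point is that the collapses contribute nothing to a superatomic algebra beyond a bounded stage.]

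**§3 Constructing tall algebras**

[We get height $\mu^+$ from $2^{<\mu}=\mu$ and from $\mu^{\aleph_0}>\mu$. In the first case, for regular $\mu$, all levels are small.]

**§4 The consistency strength**

[We deduce equiconsistency and say what remains open.]

## §0 Introduction

Shelah [Sh704] bounds the size of a superatomic Boolean algebra whose automorphisms move few atoms. The last step in his bound is $sa(\mu)$, the supremum of the sizes of superatomic algebras with $\mu$ atoms, and he shows that Cohen forcing can keep it below $2^\mu$. It is never below $\mu^+$, since some tree has $\mu$ nodes and more than $\mu$ branches. We ask the corresponding question for the height. Every height below $\mu^+$ is attained by the interval algebra of an ordinal, so the first issue is:

> $\mathrm{Tall}(\mu)$: some superatomic Boolean algebra with at most $\mu$ atoms has height $\ge\mu^+$.

Topologically, this asks for a locally compact scattered space of height $\mu^+$ with $\mu$ isolated points.

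$\mathrm{Tall}(\aleph_0)$ is classical; see [JW]. Juhász asked about $\aleph_1$ in the 1980s. Juhász, Shelah, Soukup and Szentmiklóssy [JSSS] proved $\mathrm{Tall}(\aleph_1)$ in ZFC, and $\mathrm{Tall}(\mu)$ from $\mu^{<\mu}=\mu$. They asked whether ZFC proves $\mathrm{Tall}(\aleph_2)$ (their Problem 3), and whether it gives every height below $\omega_3$ with $\aleph_1$ atoms (Problem 2). We answer both negatively. The second answer is 1.5. The first is our main result, which shows that their ZFC theorem extends to no larger regular cardinal.

**0.1 Theorem.** Assume CH, $\mu\ge\aleph_2$ is regular, $1\le m\le\omega$, and there are $m$ inaccessible cardinals above $\mu$. Then some forcing extension preserves CH and all cardinals $\le\mu$, and satisfies: for each $n<m$, every superatomic Boolean algebra with at most $\mu^{+n}$ atoms has height $<\mu^{+n+1}$.

The closest earlier non-existence results are those of Just [Ju] in the Cohen model and of Baumgartner and Shelah [BS] in Mitchell's model. They restrict the sizes of many levels of the algebra, whereas 0.1 restricts only the number of atoms. Our forcing is a version of Mitchell's [Mi], presented through a product as in Abraham [Ab]. The rank of functions is that of Galvin and Hajnal [GH].

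**Notation**

**0.2 Definition.** 1) Let $\mathrm{id}_0(B)=\{0\}$. The ideal $\mathrm{id}_{\alpha+1}(B)$ is generated by $\mathrm{id}_\alpha(B)$ and the elements which are atoms modulo $\mathrm{id}_\alpha(B)$. At limits take unions.

2) $B$ is superatomic if $B=\mathrm{id}_\alpha(B)$ for some $\alpha$. Then $\mathrm{rk}(x)$ is the least $\alpha$ with $x\in\mathrm{id}_{\alpha+1}(B)$, and $\mathrm{ht}(B)=\mathrm{rk}(1)$.

These notions are absolute between transitive models. We use the following standard facts.

**0.3 Fact.** Let $B$ be superatomic.

1) Homomorphisms from $B$ onto other algebras do not raise ranks. Ranks in $B\restriction b$ agree with ranks in $B$. If $|B|\le\lambda$ with $\lambda$ infinite, then $\mathrm{ht}(B)<\lambda^+$.

2) Among pairwise disjoint nonzero elements below $x$, only finitely many have rank $\mathrm{rk}(x)$. If $\beta<\mathrm{rk}(x)$, there are infinitely many pairwise disjoint nonzero elements of rank $\beta$ below $x$.

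3) $B$ has at most $\mu$ atoms iff it is isomorphic to a subalgebra of $\mathcal P(\mu)$.

In forcing, larger conditions are stronger.

## §1 Algebras with few atoms are short

**1.1 Definition.** Let $\sigma\le\mu$, with $\sigma$ regular and uncountable.

1) A set $b$ *splits* $a\in[\mu]^\sigma$ if $|a\cap b|=|a\setminus b|=\sigma$. A family $\mathcal F\subseteq\mathcal P(\mu)$ is *$\sigma$-tame* if every $a\in[\mu]^\sigma$ has a subset of size $\sigma$ which no member of $\mathcal F$ splits.

2) $\mathrm{Gen}(\mu,\sigma)$ means: for every $\sigma$-tame $\mathcal F\subseteq\mathcal P(\mu)$ there is $\mathcal Z\subseteq\mathcal P(\mu)$ with $|\mathcal Z|\le\mu$ such that each member of $\mathcal F$ is the union of a $\subseteq$-increasing $\sigma$-sequence from $\mathcal Z$ (repetitions allowed).

3) For $f,g:\sigma\to\mathrm{Ord}$, let $g<^*f$ mean that $g(i)<f(i)$ for all large $i<\sigma$. This relation is well founded; let $\|f\|$ be the rank of $f$. Put
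$$R_\sigma(\gamma)=\{\|f\|:f\in{}^\sigma(\gamma+1)\},$$
which is an ordinal.

**1.2 Theorem.** Assume

- (a) $\sigma<\mu$ and $\sigma$ is regular and uncountable,
- (b) $\mathrm{Gen}(\mu,\sigma)$,
- (c) $R_\sigma(\gamma)<\mu^+$ for every $\gamma<\mu^+$.

Then $\mathrm{Tall}(\mu)$ fails.

We first prove two claims.

**1.3 Claim.** Every superatomic subalgebra $B$ of $\mathcal P(\mu)$ is $\sigma$-tame.

*Proof.* Given $a\in[\mu]^\sigma$, choose $b\in B$ of least rank $\alpha$ with $|a\cap b|=\sigma$. Dividing $b$ into finitely many parts, we may assume that it is an atom modulo $\mathrm{id}_\alpha(B)$. For $x\in B$, one of $b\cap x$ and $b\setminus x$ lies in $\mathrm{id}_\alpha(B)$, and so meets $a$ in fewer than $\sigma$ points. Hence $x$ does not split $a\cap b$. $\square_{1.3}$

**1.4 Claim.** Assume

- (a) $\sigma$ is regular and uncountable, and $B$ is superatomic,
- (b) $I_i$ is an ideal of $B$ for $i<\sigma$,
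- (c) each nonzero $x\in B$ lies outside $I_i$ for all large $i$.

Then $\mathrm{ht}(B)\le\|\langle\mathrm{ht}(B/I_i):i<\sigma\rangle\|$.

*Proof.* Let $r_i(x)$ be the rank of $x/I_i$ in $B/I_i$. We prove by induction on $\alpha$:

$(*)_\alpha$ If $\langle x_i:i<\sigma\rangle$ is a sequence of nonzero elements of rank $\ge\alpha$ with countable range, then $\|\langle r_i(x_i):i<\sigma\rangle\|\ge\alpha$.

Let $\beta<\alpha$. For each $x$ in the range choose pairwise disjoint nonzero $x^k\le x$ ($k<\omega$) of rank $\beta$. Only countably many elements have been chosen, so for some $i_0<\sigma$ none of them belongs to any $I_i$ with $i\ge i_0$.

For $i\ge i_0$, apply 0.3(2) in $B/I_i$ to find $y_i\in\{x_i^k:k<\omega\}$ with $r_i(y_i)<r_i(x_i)$. For $i<i_0$ put $y_i=x_i^0$. Now $(*)_\beta$ applies to $\langle y_i:i<\sigma\rangle$, so $\|\langle r_i(x_i):i<\sigma\rangle\|>\beta$. This proves $(*)_\alpha$.

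Finally take $x_i=1$ for all $i$. $\square_{1.4}$

*Proof of 1.2.* Suppose $B\subseteq\mathcal P(\mu)$ is superatomic and $\mathrm{ht}(B)\ge\mu^+$. By 1.3 and (b), there is $\mathcal Z$ as in 1.1(2) for $\mathcal F=B$.

Whenever $Z\in\mathcal Z$ is included in some member of $B$ of rank $<\mu^+$, choose such a member $d_Z$. As $|\mathcal Z|\le\mu$, some $\gamma<\mu^+$ bounds the ranks of all the $d_Z$. By (c) and 0.3(2), there is a nonzero $b\in B$ of rank exactly $R_\sigma(\gamma)$.

Write $b$ as an increasing union $\bigcup_{i<\sigma}Z_i$ with $Z_i\in\mathcal Z$. Each $d_{Z_i}$ is defined, because $Z_i\subseteq b$. Let
$$I_i=\{x\in B\restriction b:x\cap Z_i=\emptyset\}.$$
These ideals of $B\restriction b$ satisfy 1.4(c). The quotient $(B\restriction b)/I_i$ is isomorphic to $\{x\cap Z_i:x\in B\}$. This is a homomorphic image of $B\restriction d_{Z_i}$, so its height is at most $\gamma$. By 1.4, $\mathrm{rk}(b)\le\|f\|$ for some $f\in{}^\sigma(\gamma+1)$. Thus $\mathrm{rk}(b)<R_\sigma(\gamma)$, a contradiction. $\square_{1.2}$

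**1.5 Conclusion.** Assume $\aleph_0<\sigma=\sigma^{<\sigma}$. Then every superatomic algebra with at most $\sigma$ atoms has height $<R_\sigma(\sigma^+)$. If also $2^\sigma=\sigma^+$, this bound is below $\sigma^{++}$.

*Proof.* Let $B\subseteq\mathcal P(\sigma)$ and $I_i=\{x\in B:x\cap i=\emptyset\}$. Then $|B/I_i|\le2^{|i|}\le\sigma$, so $\mathrm{ht}(B/I_i)<\sigma^+$, and 1.4 applies. Also $|R_\sigma(\sigma^+)|\le(\sigma^+)^\sigma=2^\sigma$. $\square_{1.5}$

**1.6 Discussion.** 1) Under GCH, then, a single ordinal below $\omega_3$ bounds the heights of all superatomic algebras with $\aleph_1$ atoms. This answers Problem 2 of [JSSS].

Martínez and Soukup [MS] show that width $\aleph_1$ with any one prescribed height below $\omega_3$ is consistent with GCH. They ask whether all these heights can occur together under GCH. By 1.5 they cannot.

2) Theorem 1.2 needs an uncountable $\sigma$ below $\mu$, because $<^*$ is ill founded for $\sigma=\aleph_0$. This is where $\aleph_1$ and $\aleph_2$ differ.

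## §2 Forcing the assumptions

**2.1 Theorem.** Assume

- (a) $\aleph_0<\sigma=\sigma^{<\sigma}<\kappa_0$ and $\kappa_0$ is regular,
- (b) $1\le m\le\omega$, and for $n<m$ the cardinal $\kappa_{n+1}>\kappa_n$ is inaccessible.

Then there is a generic extension $M$ which preserves the cardinals $\le\kappa_0$, has no new sequences of ordinals of length $<\sigma$, and satisfies, for each $n<m$:

- ($\alpha$) $\kappa_{n+1}=\kappa_n^+$,
- ($\beta$) $R_\sigma(\gamma)<\kappa_{n+1}$ for every $\gamma<\kappa_{n+1}$,
- ($\gamma$) $\mathrm{Gen}(\kappa_n,\sigma)$.

Theorem 0.1 follows from 2.1 and 1.2, with $\sigma=\aleph_1$ and $\kappa_0=\mu$.

Let $\mathbb C_J$ be the set of partial functions from $J$ to $2$ of size $<\sigma$. We identify a generic filter for $\mathbb C_J$ with its union. The following lemma will be used twice, over different models.

**2.2 Lemma.** Assume

- (a) $W$ is a model of ZFC in which $\aleph_0<\sigma=\sigma^{<\sigma}\le\mu$,
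- (b) $D$ is $\mathbb C_J$-generic over $W$, and $b\in W[D]$ is a subset of $\mu$,
- (c) every $a\in[\mu]^\sigma\cap W$ has a subset in $[\mu]^\sigma\cap W$ which $b$ does not split.

Then $b\in W[D\restriction E]$ for some $E\in W$ of size $\le\sigma$. Moreover, in $W[D]$ the set $b$ is the union of an increasing $\sigma$-sequence of members of $W$.

*Proof.* Suppose there is no such $E$. Take a name $\dot b$ and a condition $q$ forcing this together with (c). Work in $W$.

$\otimes_1$ If $\mathrm{dom}(q)\subseteq E\subseteq J$ and $|E|\le\sigma$, then there are $w<\mu$ and $c,d\supseteq q$ with $c\restriction E=d\restriction E$, $c\Vdash w\in\dot b$ and $d\Vdash w\notin\dot b$.

[Why? Suppose not, and let $c\supseteq q$ force $w\in\dot b$. Then $c\restriction E$ forces this too. Otherwise some $d\supseteq c\restriction E$ forces $w\notin\dot b$, and the pair $c\cup(d\restriction E)$, $d$ is as required. So $q$ forces that $\dot b$ consists of those $w$ which some condition included in $\dot D\restriction E$ forces into $\dot b$. This contradicts the choice of $q$.]

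Choose an increasing continuous sequence $\langle E_\xi:\xi<\sigma^+\rangle$ as follows. Let $E_0=\mathrm{dom}(q)$. Let $w_\xi,c_\xi,d_\xi$ be given by $\otimes_1$ for $E_\xi$, and put
$$E_{\xi+1}=E_\xi\cup\mathrm{dom}(c_\xi)\cup\mathrm{dom}(d_\xi).$$
If $\mathrm{cf}(\xi)=\sigma$, then $c_\xi\restriction E_\xi\in\mathbb C_{E_\zeta}$ for some $\zeta<\xi$, and $|\mathbb C_{E_\zeta}|\le\sigma$. By Fodor's lemma there are $u\subseteq\sigma^+$ of size $\sigma$ and $r\supseteq q$ such that
$$c_\xi\restriction E_\xi=d_\xi\restriction E_\xi=r\qquad(\xi\in u).$$
The remaining parts of $c_\xi$ and $d_\xi$ have domains in $E_{\xi+1}\setminus E_\xi$, and these sets are pairwise disjoint. So for distinct $\xi,\zeta\in u$, the conditions $c_\xi$ and $d_\zeta$ are compatible, whence $w_\xi\ne w_\zeta$.

Apply (c) to $a=\{w_\xi:\xi\in u\}$. No sequences of length $<\sigma$ are added, so there are $r'\supseteq r$ and $a'\in[a]^\sigma$ such that either $r'\Vdash a'\subseteq\dot b$ or $r'\Vdash a'\cap\dot b=\emptyset$. Pick $\xi\in u$ with $w_\xi\in a'$ such that $\mathrm{dom}(r')$ is disjoint from $E_{\xi+1}\setminus E_\xi$. Then $r'$ is compatible with both $c_\xi$ and $d_\xi$, a contradiction.

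For the last assertion, let $\tau\in W$ be a $\mathbb C_E$-name for $b$. In $W$, write $E$ as an increasing union of sets $E^i$ ($i<\sigma$) of size $<\sigma$. Each $D\restriction E^i$ is a condition, so
$$Z_i=\{w<\mu:D\restriction E^i\Vdash w\in\tau\}$$
belongs to $W$. These sets increase, and their union is $b$ by the regularity of $\sigma$. $\square_{2.2}$

*Proof of 2.1.*

**Stage A: the model.** Let $\chi$ be the supremum of the $\kappa_n$, and $\mathbb C=\mathbb C_\chi$. Let $S$ be the set of cardinals $\alpha$ with $\kappa_n<\alpha<\kappa_{n+1}$ for some $n<m$.

For such $\alpha$ and $n$, let $\mathbb T_\alpha$ consist of the $\mathbb C_\alpha$-names for functions from an ordinal $<\kappa_n$ into $\alpha$. We identify names forced to be equal, and order them by forced extension. Then $\mathbb T_\alpha$ is $\kappa_n$-closed and has size $<\kappa_{n+1}$.

Let $\mathbb T$ be the set of $t\in\prod_{\alpha\in S}\mathbb T_\alpha$ which, for each $n<m$, are nontrivial at fewer than $\kappa_n$ coordinates in $(\kappa_n,\kappa_{n+1})$. The order is coordinatewise. Subscripts such as $\le\beta$ and $>\beta$ denote restrictions to the corresponding coordinates.

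The forcing $\mathbb T$ is $\kappa_0$-closed. For $n<m$, the factor $\mathbb T_{>\kappa_{n+1}}$ is $\kappa_{n+1}$-closed, and $\mathbb T_{<\kappa_{n+1}}$ is $\kappa_{n+1}$-c.c. by the $\Delta$-system lemma. The forcing $\mathbb C$ is $\sigma$-closed and $\sigma^+$-c.c., also after forcing with $\mathbb T$. Let $T\times C$ be generic for $\mathbb T\times\mathbb C$. Easton's lemma [Je, Chapter 15] gives:

$\boxtimes_1$ The model $V[T][C]$ preserves the cardinals $\le\kappa_0$ and the regularity of each $\kappa_n$, and has no new sequences of ordinals of length $<\sigma$. For $A\subseteq\chi$ in $V$, every $\sigma$-sequence of ordinals in $V[T][C\restriction A]$ lies in $V[C\restriction A]$.

For $t\in\mathbb T$ let $t[C]=\langle t(\alpha)[C\restriction\alpha]:\alpha\in S\rangle$ be the sequence of values of its names. Let $\mathbb Q=\{t[C]:t\in\mathbb T\}$, ordered by coordinatewise inclusion. Let $H$ be the filter on $\mathbb Q$ generated by $\{t[C]:t\in T\}$.

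$\boxtimes_2$ $H$ is $\mathbb Q$-generic over $V[C]$.

[Why? Suppose $t[C]\le t_0[C]$. Let $t'(\alpha)$ name $t_0(\alpha)$ if this extends $t(\alpha)$, and $t(\alpha)$ otherwise. Then $t'\ge t$ and $t'[C]=t_0[C]$. So preimages of dense open subsets of $\mathbb Q$ are dense in $\mathbb T$. Now use that $T$ is generic over $V[C]$.]

Our model is $M=V[C][H]\subseteq V[T][C]$. For $\alpha\in S\cap(\kappa_n,\kappa_{n+1})$, the $\alpha$-th coordinate of $H$ gives a map from $\kappa_n$ onto $\alpha$. Together with $\boxtimes_1$, this proves ($\alpha$) and the preservation assertions.

From now on fix $n<m$, and write $\mu=\kappa_n$ and $\kappa=\kappa_{n+1}$. A *nice name* for a function on $\sigma$ with ordinal values is a $\mathbb C$-name in $V$ given by $\sigma$ maximal antichains deciding its values. Its *support* is the union of the domains of these conditions, and has size $\le\sigma$.

**Stage B: proof of ($\beta$).** By $\boxtimes_1$, the ordinal $R_\sigma(\gamma)$ is the same in $M$ and in $V[C]$.

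Let $\rho\in R_\sigma(\gamma)$. Then $p\Vdash\|\dot f\|=\rho$ for some $p\in\mathbb C$ and some nice name $\dot f$ for a member of ${}^\sigma(\gamma+1)$. Apply the automorphism of $\mathbb C$ induced by a permutation of $\chi$ which moves $\mathrm{dom}(p)$ and the support of $\dot f$ into $\sigma$. This yields such a pair $(p,\dot f)$ which uses only coordinates in $\sigma$ and forces the same value $\rho$.

In $V$ there are at most $(|\gamma|+\sigma)^\sigma<\kappa$ such pairs, and each forces at most one value. Hence $R_\sigma(\gamma)<\kappa$.

**Stage C: a closed set of coordinates.** Toward ($\gamma$), let $\mathcal F\subseteq\mathcal P(\mu)$ be $\sigma$-tame in $M$. Call a member of $[\mu]^\sigma$ *unsplit* if no member of $\mathcal F$ splits it.

$\boxtimes_3$ There is $A\subseteq\chi$ in $V$ such that

- (i) $|A|<\kappa$, and $A\cap\kappa$ is a cardinal $\beta>\mu$ of $V$,
- (ii) every $a\in[\mu]^\sigma\cap V[C\restriction A]$ has an unsplit subset in $V[C\restriction A]$.

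[Why? Work in $V^*=V[T_{>\kappa}]$. This model has no new sequences of ordinals of length $<\kappa$, and in it $\kappa$ is inaccessible and $\mathbb T_{<\kappa}\times\mathbb C$ is $\kappa$-c.c. Fix a name for $\mathcal F$ in this forcing.

Let $\dot a$ be a nice name for a function from $\sigma$ to $\mu$. By $\boxtimes_1$ there is a maximal antichain each of whose members does one of two things. Either it forces that the range of $\dot a$ has no unsplit subset, or it forces that the range of some specified nice name is such a subset. Let $h(\dot a)$ be the union of the supports of the specified names, so $|h(\dot a)|<\kappa$.

A set of fewer than $\kappa$ coordinates supports fewer than $\kappa$ names $\dot a$. Closing off in $\sigma^+$ steps, we get $A$ satisfying (i) such that $h(\dot a)\subseteq A$ whenever $A$ includes the support of $\dot a$. Then $A\in V$, and (ii) holds because $\mathcal F$ is $\sigma$-tame.]

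**Stage D: removing the later collapses.**

$\boxtimes_4$ Every $b\in\mathcal F$ belongs to $N=V[C][H_{\le\beta}]$.

By $\boxtimes_1$ and $\boxtimes_3$(ii), Lemma 2.2 applies to $b$ over $V[T][C\restriction A]$. So there are $E\subseteq\chi$ of size $\le\sigma$ and a $\mathbb C_{A\cup E}$-name $\tau$ for $b$, both in $V[T]$. Here we use the $\sigma^+$-c.c. to enlarge $E$ to a set in $V[T]$.

We also have $b=\dot b[C][H]$ for a $\mathbb C*\dot{\mathbb Q}$-name $\dot b\in V$. The filter $H$ is defined from $T$ and $C$. So some $p\subseteq C$ forces over $V[T]$ that the value of $\tau$ equals the value of $\dot b$ computed in this way.

Let $\beta^+$ be the successor of $\beta$ in $V$. The interval $[\beta,\beta^+)$ is disjoint from $A$ and has size $>\sigma$ in $V[T]$. Choose
$$e\in[\beta,\beta^+)\setminus(E\cup\mathrm{dom}(p)).$$
Let $C'$ be obtained from $C$ by changing its value at $e$. Define $\mathbb Q'$ and $H'$ from $T$ and $C'$ as in Stage A. Then $C'$ is generic over $V[T]$, includes $p$, and agrees with $C$ on $A\cup E$. Hence
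$$b=\tau[C']=\dot b[C'][H'].$$
Clearly $V[C']=V[C]$. Also $H'_{\le\beta}=H_{\le\beta}$, since the coordinates $\alpha\le\beta$ are evaluated using only $C\restriction\beta$. Therefore

$\otimes_2$ $b\in N[H_{>\beta}]\cap N[H'_{>\beta}]$.

Next we show:

$\otimes_3$ $H_{>\beta}\times H'_{>\beta}$ is generic for $\mathbb Q_{>\beta}\times\mathbb Q'_{>\beta}$ over $N$.

[Why? Let $t,t_0,t_1\in\mathbb T_{>\beta}$ satisfy $t[C]\le t_0[C]$ and $t[C']\le t_1[C']$. Every $\alpha\in S$ above $\beta$ is greater than $e$, so a $\mathbb C_\alpha$-name can refer to the generic value at $e$. Put $\ell=C(e)$, and let $t'(\alpha)$ name

- $t_0(\alpha)$, if the generic value at $e$ is $\ell$ and $t_0(\alpha)$ extends $t(\alpha)$;
- $t_1(\alpha)$, if the generic value at $e$ is $1-\ell$ and $t_1(\alpha)$ extends $t(\alpha)$;
- $t(\alpha)$, otherwise.

Then $t'\in\mathbb T_{>\beta}$ and $t'\ge t$. Moreover $t'[C]=t_0[C]$ and $t'[C']=t_1[C']$. So under the order-preserving map $t\mapsto(t[C],t[C'])$, preimages of dense open sets are dense. Finally, $T_{>\beta}$ is generic over $V[C][T_{\le\beta}]$, which includes $N$.]

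A set of ordinals lying in two mutually generic extensions of $N$ lies in $N$. So $\otimes_2$ and $\otimes_3$ give $\boxtimes_4$.

**Stage E: proof of ($\gamma$).** Since $\beta\subseteq A$, the forcing $\mathbb Q_{\le\beta}$ belongs to $V[C\restriction A]$. Let
$$W=V[C\restriction A][H_{\le\beta}],\qquad \mathcal Z=\mathcal P(\mu)\cap W.$$
The model $W$ is an extension of $V$ by a forcing of size $<\kappa$, so $|\mathcal Z|<\kappa$ in $W$. Thus $\mathcal Z\in M$ and $|\mathcal Z|\le\mu$ in $M$.

We have $V[C\restriction A]\subseteq W\subseteq V[T][C\restriction A]$. It follows that $C\restriction(\chi\setminus A)$ is generic over $W$, and the resulting extension is $N$. It also follows, by $\boxtimes_1$, that $W$ and $V[C\restriction A]$ have the same members of $[\mu]^\sigma$.

By $\boxtimes_4$ and $\boxtimes_3$(ii), Lemma 2.2 applies over $W$ to every $b\in\mathcal F$. So in $N$, and hence in $M$, each such $b$ is the union of an increasing $\sigma$-sequence from $\mathcal Z$. $\square_{2.1}$

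## §3 Constructing tall algebras

We now show that Theorem 0.1 cannot be extended to all cardinals, and that in its model $2^{<\mu}>\mu$ is unavoidable. A superatomic algebra $B$ is *$\mu$-thin-tall* if $\mathrm{ht}(B)=\mu^+$ and $B/\mathrm{id}_\alpha(B)$ has exactly $\mu$ atoms for every $\alpha<\mu^+$.

For regular uncountable $\mu$, such algebras were obtained by forcing [Ma] and from morasses [KM]. Their existence under $\mu^{<\mu}=\mu$ is asserted after Problem 6.4 of [Sh666]. The authors of [JSSS] report that assertion as erroneous, and obtain only a small bottom level. Part (2) below supplies a proof. From [JSSS] we borrow the use of well-founded families of sets, and the device of coding a point by the structure below it.

**3.1 Theorem.** Assume $2^{<\mu}=\mu$.

1) $\mathrm{Tall}(\mu)$ holds.

2) If $\mu$ is regular, there is a $\mu$-thin-tall algebra.

*Proof.* We start with:

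$\boxtimes_1$ There are injections $e_\delta:\delta\to\mu$ for $\delta<\mu^+$ such that, if $\mu$ is regular, then for each $\beta<\mu^+$ there are at most $\mu$ functions $e_\delta\restriction\beta$.

[Why? We use Todorčević's walks [To]. For $0<\delta<\mu^+$ choose a cofinal $D_\delta\subseteq\delta$ of order type $\le\mu$. Put $\rho_\delta(\delta)=\langle\rangle$, and for $\gamma<\delta$ put
$$\rho_\delta(\gamma)=\langle\mathrm{otp}(D_\delta\cap\gamma)\rangle^\frown\rho_{\gamma'}(\gamma),\qquad\gamma'=\min(D_\delta\setminus\gamma).$$
The first entry determines $\gamma'$, so by induction $\rho_\delta$ is an injection into ${}^{\omega>}\mu$.

For $\beta<\delta$, the function $\rho_\delta\restriction\beta$ is determined by $D_\delta\cap\beta$ and $\rho_{\delta'}\restriction\beta$, where $\delta'=\min(D_\delta\setminus\beta)<\delta$. Iterating, it is determined by finitely many members of $[\beta]^{<\mu}$. For regular $\mu$ there are at most $\mu^{<\mu}=\mu$ of these. Now compose with a fixed bijection from ${}^{\omega>}\mu$ onto $\mu$.]

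For $\gamma',\gamma<\delta$, let $\gamma'\prec_\delta\gamma$ mean that $\gamma'<\gamma$ and $e_\delta(\gamma')<e_\delta(\gamma)$. Define recursively
$$f_\delta(\gamma)=\bigl(e_\delta(\gamma),\{f_\delta(\gamma'):\gamma'\prec_\delta\gamma\}\bigr),\qquad F_\delta=f_\delta[\delta].$$
Call the first coordinate of such a pair its *label*, and write $v\lhd u$ if $v$ belongs to the second coordinate of $u$. Then $F_\delta$ is $\lhd$-downward closed, and $f_\delta$ is an isomorphism from $(\delta,\prec_\delta)$ onto $(F_\delta,\lhd)$. This order is the intersection of two well orders, so it is a well partial order.

Let $X$ be the family of all downward closed subsets of the sets $F_\delta$. It is closed under intersections. The downward closed subsets of a well partial order are well founded under inclusion, and each is determined by the finitely many minimal elements of its complement. So $X$ is well founded under inclusion, and each set $U_s=\{s'\in X:s'\subseteq s\}$ has size $\le\mu$.

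Give $X$ the topology generated by the sets $U_s$ and their complements. By [JSSS, Lemma 2.2], for any well-founded family closed under intersections this topology is locally compact, scattered and Hausdorff. A neighbourhood base at $s$ consists of the sets $U_s\setminus\bigcup_{k<\ell}U_{s_k}$ with $s_k\subsetneq s$. Since $|U_s|\le\mu$, every point has Cantor–Bendixson rank $<\mu^+$. Write $X^{(\eta)}$ for the $\eta$-th derivative.

For $s\in X$ and $\xi<\mu$, let $s_{<\xi}$ consist of the members of $s$ with label $<\xi$.

$\boxtimes_2$ There are at most $\mu$ sets $s_{<\xi}$, and every isolated point of $X$ is one of them.

[Why? Each $s_{<\xi}$ has hereditary cardinality $<\mu$, and there are $2^{<\mu}=\mu$ such sets. The points $s_{<\xi}\in X$ increase to $s$, so they converge to $s$.]

$\boxtimes_3$ If $\mu\cdot\eta\le\delta$, $s\in X$ and $f_\delta[\mu\cdot\eta]\subseteq s\subseteq F_\delta$, then $s\in X^{(\eta)}$.

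[Why? Use induction on $\eta$. For $\eta'<\eta$, the points $f_\delta[\mu\cdot\eta']\cup s_{<\xi}$ ($\xi<\mu$) belong to $X^{(\eta')}$ and converge to $s$. They differ from $s$, because $|s\setminus f_\delta[\mu\cdot\eta']|=\mu$ while $|s_{<\xi}|<\mu$. So $s\in X^{(\eta'+1)}$.]

$\boxtimes_4$ If $\mu$ is regular and $\eta<\mu^+$, then $|X\setminus X^{(\eta)}|\le\mu$.

[Why? Let $s\in X\setminus X^{(\eta)}$ and $s\subseteq F_\delta$. Let $\beta\le\delta$ be maximal with $f_\delta[\beta]\subseteq s$. By $\boxtimes_3$, $\beta<\mu\cdot\eta$.

If $\beta=\delta$, then $s=f_\delta[\beta]$. Otherwise $f_\delta(\beta)\notin s$. As $s$ is downward closed, every $f_\delta(\gamma)\in s$ with $\gamma>\beta$ then has label below $\xi=e_\delta(\beta)$, and so $s=f_\delta[\beta]\cup s_{<\xi}$.

The set $f_\delta[\beta]$ depends only on $e_\delta\restriction\beta$. So $\boxtimes_1$ and $\boxtimes_2$ leave at most $\mu$ possibilities for $s$.]

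By $\boxtimes_3$, $X$ has points of every rank below $\mu^+$. Let $B$ be the clopen algebra of the one-point compactification of the sum of $\mu$ copies of $X$. Then $\mathrm{ht}(B)=\mu^+$, and the atoms of $B/\mathrm{id}_\alpha(B)$ correspond to the points of rank $\alpha$. Parts (1) and (2) follow from $\boxtimes_2$ and $\boxtimes_4$ respectively. $\square_{3.1}$

The next claim is proved in [JSSS] for $\mu=\aleph_0$.

**3.2 Claim.** If $|\alpha|\le\mu^{\aleph_0}$, then some superatomic algebra with at most $\mu$ atoms has height $\ge\alpha$. In particular, $\mu^{\aleph_0}>\mu$ implies $\mathrm{Tall}(\mu)$.

*Proof.* Call a subset of a Boolean algebra *nested* if it contains $1$, is well founded, and any two of its members are comparable or disjoint. An algebra generated by a nested set is superatomic. Indeed, in any nontrivial quotient, a generator that is minimal among those with nonzero image becomes an atom.

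Identify $\alpha\times\omega$ with a subset of ${}^\omega\mu$. Let $\mathcal W$ be the tree of finite sequences from $\alpha\times\omega$ whose first coordinates strictly decrease. For $w\in\mathcal W$, let $w|n$ be obtained by restricting each entry of $w$, regarded as a member of ${}^\omega\mu$, to $n$.

Let $Y_n$ be the set of pairs $(n,y)$, where $y$ is a sequence of at most $n$ members of ${}^n\mu$. Then $Y=\bigcup_nY_n$ has size $\mu$. Put
$$K_{n,y}=\{(n,y')\in Y_n:y'\text{ extends }y\},\qquad K_w=\bigcup_{n\ge\mathrm{lg}(w)}K_{n,w|n}.$$
Let $B\subseteq\mathcal P(Y)$ be generated by these sets. Let $I$ be the ideal of its members which are covered by finitely many $Y_n$.

Each $B\restriction Y_n$ is generated by the nested family of sets $K_{n,y}$. No $K_w$ belongs to $I$. If $w'$ extends $w$ then $K_{w'}\subseteq K_w$, and if $w,w'$ are incomparable then $K_w\cap K_{w'}\in I$. So $B/I$ is generated by the nested family of elements $K_w/I$. Hence $B$ is superatomic.

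If $w$ ends with $(\beta,k)$, then for each $\beta'<\beta$ it has infinitely many immediate successors whose last entry has first coordinate $\beta'$. By induction and 0.3(2), $\mathrm{rk}(K_w/I)\ge\beta$. The same argument at the root gives $\mathrm{ht}(B)\ge\mathrm{ht}(B/I)\ge\alpha$. $\square_{3.2}$

## §4 The consistency strength

**4.1 Claim.** If $\mu$ is regular and uncountable and $\mathrm{Tall}(\mu)$ fails, then $\mu^+$ is inaccessible in $L$.

*Proof.* Otherwise $\mu^+$ is the successor in $L$ of a cardinal $\nu$ of $L$ with $|\nu|=\mu$. Let $A\subseteq\mu$ code a well order of type $\nu$. Then $L[A]$ computes $\mu^+$ correctly, and by condensation it satisfies $2^{<\mu}=\mu$. Apply 3.1 in $L[A]$. Ranks are absolute, so the resulting algebra witnesses $\mathrm{Tall}(\mu)$ in $V$. $\square_{4.1}$

Applying 0.1 over $L$, and using 4.1 for the converses, we get:

**4.2 Conclusion.** 1) Over ZFC, "every superatomic Boolean algebra with $\aleph_2$ atoms has height $<\omega_3$" is equiconsistent with the existence of an inaccessible cardinal.

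2) Over ZFC, "for every $n\ge2$, every superatomic Boolean algebra with $\aleph_n$ atoms has height $<\omega_{n+1}$" is equiconsistent with the existence of infinitely many inaccessible cardinals.

**4.3 Discussion.** 1) For infinite $\mu<\aleph_{\omega_1}$ the picture is now complete. If $\mu\le\aleph_1$ or $\mu$ is singular, then $2^{<\mu}=\mu$ or $\mu^{\aleph_0}>\mu$, so $\mathrm{Tall}(\mu)$ holds by §3. For every other $\mu$ in this range, $\mathrm{Tall}(\mu)$ follows from GCH and can be forced to fail, given an inaccessible.

2) In the model of 0.1 we still have $sa(\mu)\ge\mu^+$. So the height and the cardinality of superatomic algebras with $\mu$ atoms obey different bounds.

3) Problem 6.4 of [Sh666] asks for a class of cardinals carrying thin-tall algebras in ZFC. By 3.1(2), there is such an algebra at $\lambda^+$ whenever $2^\lambda=\lambda^+$. So a negative answer requires GCH to fail at all large cardinals, singular strong limits included. We do not settle that problem.

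4) We also do not know whether $\mathrm{Tall}(\mu)$ can fail at a singular $\mu$. By §3, such a $\mu$ must satisfy $\mu^{\aleph_0}=\mu<2^{<\mu}$.
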